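\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb{K}}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\urk}{\operatorname{urk}}
\newcommand{\trk}{\operatorname{trk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\title{Minimal locally linearly dependent spaces:\\ large essential range and maximal rank}
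\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n$-dimensional minimal locally linearly dependent (LLD) space of operators over a field with at least $n$ elements. Theorems of Atkinson and of de Seguins Pazzis describe it when the dimension of its essential range exceeds $1+\binom{n-1}{2}$ and $3+\binom{n-2}{2}$, respectively. We show that these are the first two cases of a single structure theorem, which applies as soon as that dimension exceeds $\lfloor n^2/4\rfloor$ and whose thresholds are all optimal.

We also prove de Seguins Pazzis's conjecture that the operators in such a space have rank at most $\lfloor n^2/4\rfloor$. The true order of magnitude turns out to be smaller: the greatest possible rank is $(2n/3)^{3/2}+O(n)$. These results hold in every characteristic, and for minimal $c$-LLD spaces.
\end{abstract}

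\tableofcontents

\section{Introduction}

All vector spaces are finite-dimensional, apart from fields and polynomial rings.

\subsection{Local linear dependence}

Let $U$ and $V$ be vector spaces over a field $\K$, and let $\calS$ be a linear subspace of $\calL(U,V)$. For $x\in U$, set
$$\calS x:=\{f(x)\mid f\in\calS\}\quad\text{and}\quad \calN(x):=\{f\in\calS : f(x)=0\}.$$
Given $c\geq1$, the space $\calS$ is \textbf{$c$-LLD} if $\dim\calN(x)\geq c$ for all $x\in U$. It is a \textbf{minimal} $c$-LLD space if, in addition, none of its proper subspaces is $c$-LLD. For $c=1$ one simply says \textbf{locally linearly dependent}, or LLD.

The \textbf{essential range} of $\calS$ is the sum $\calS U$ of the ranges of its elements. The space is \textbf{reduced} if $\calS U=V$ and its elements have no common non-zero null vector. Factoring out the common null vectors and replacing $V$ with $\calS U$ gives the reduced space attached to $\calS$.

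The basic examples come from alternating bilinear maps $\varphi:E\times E\to F$. Assume that the values of $\varphi$ span $F$ and that $\varphi(x,-)\neq0$ for $x\neq0$. Then the space $\{\varphi(x,-)\mid x\in E\}$ is said to be \textbf{of the alternating kind}, and so is every space obtained from it by isomorphisms of the source and target. We call $\calS$ \textbf{essentially alternating} if its reduced space is of the alternating kind.

The maps $f\mapsto f(x)$, for $x\in U$, form the dual operator space $\widehat\calS\subset\calL(\calS,V)$. By \cite[Section 3]{dSP}, this duality matches reduced minimal $c$-LLD spaces with semi-primitive spaces of matrices. These matrices have $\dim V$ rows, and their maximal rank is $\dim\calS-c$.

\subsection{Known results}

Let $\calS\subset\calL(U,V)$ be a reduced minimal LLD space of dimension $n$, with $\#\K\geq n\geq3$. Two problems have been studied.

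The first is to describe $\calS$ when $V$ is large. Atkinson and Lloyd \cite{AL} proved that $\dim V\leq\binom n2$; see also Chebotar and \v Semrl \cite{CS}. Atkinson's theorem \cite{At}, in the form given in \cite[Theorem 1.2]{dSP}, says that $\calS$ is of the alternating kind if $\dim V>1+\binom{n-1}2$. The main classification theorem of de Seguins Pazzis \cite[Theorem 1.3]{dSP} assumes only $\dim V>3+\binom{n-2}2$. Its conclusion is that $\calS$ is essentially alternating, possibly after the range of a rank $1$ operator has been factored out. A theorem with the threshold $6+\binom{n-3}2$ is announced there without a statement. Later work includes the classification of basic spaces of matrices of rank $4$ by Huang and Landsberg \cite{HL} and a version of Atkinson's theorem over division algebras \cite{dSP2}. We know of no improvement of the thresholds for general $n$.

The second problem is to bound the rank of the operators in $\calS$. Meshulam and \v Semrl \cite{MS} obtained $1+\binom{n-1}2$. This was lowered to $3+\binom{n-2}2$ and $6+\binom{n-3}2$ in \cite[Section 6]{dSP}, and Conjecture 6.1 of that article proposes $\lfloor n^2/4\rfloor$.

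\subsection{Main results}

Set
$$\theta_n(h):=\binom{n-h}2+\binom{h+1}2=\frac{n^2-1}4+\Bigl(h-\frac{n-1}2\Bigr)^2.$$
This function decreases on $[0,\frac{n-1}2]$. Its values at $1$, $2$ and $3$ are the three thresholds above. Its value at $\lfloor\frac{n-1}2\rfloor$ is $\lfloor n^2/4\rfloor$, the least one it takes on the integers.

\begin{theo}[Classification theorem]\label{mainclass}
Let $\calS\subset\calL(U,V)$ be a reduced minimal $c$-LLD space. Set $n:=\dim\calS-c+1$ and assume that $\#\K\geq n$. Let $h$ be an integer with $1\leq h\leq\frac{n-1}2$, and assume that $\dim V>\theta_n(h)$.

Then there are an integer $a$ with $0\leq a<h$ and a subspace $V_0$ of $V$ with $\dim V_0\leq\binom{a+1}2$ such that, for the projection $\pi:V\to V/V_0$, the space $\{\pi\circ f\mid f\in\calS\}$ is essentially alternating of dimension $n-a$.
\end{theo}

The cases $h=1$ and $h=2$ are the theorems of Atkinson and de Seguins Pazzis. Theorem \ref{mainclass} applies whenever $\dim V>\lfloor n^2/4\rfloor$, so it covers about $n^2/4$ values of $\dim V$ instead of about $2n$. For no pair $(n,h)$ can the threshold be lowered (Proposition \ref{optimal}).

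\begin{theo}[Upper bounds for the maximal rank]\label{mainrank}
Let $\calS$ be a minimal $c$-LLD space. Set $n:=\dim\calS-c+1$ and assume that $\#\K\geq n$. Then every $f\in\calS$ satisfies
$$\text{\rm(a)}\quad \rk f\leq\Bigl\lfloor\frac{n^2}4\Bigr\rfloor,\qquad\qquad \text{\rm(b)}\quad \rk f\leq\Bigl(\frac{2n}3\Bigr)^{3/2}+24n.$$
\end{theo}

By duality, point (a) is Conjecture 6.1 of \cite{dSP} in full. The leading term in (b) is optimal:

\begin{theo}[Lower bound for the maximal rank]\label{mainlower}
Let $q\geq2$ and $n\geq\binom{q+1}2$. Over any field, some $n$-dimensional minimal LLD space contains an operator of rank $q\bigl(n+1-\binom{q+1}2\bigr)$. For $n\geq6$, a suitable $q$ makes this rank at least $(2n/3)^{3/2}-n$.
\end{theo}

Thus the greatest rank is $(2n/3)^{3/2}+O(n)$. We do not determine its exact value in general; see Conjecture \ref{exact}.

\subsection{Additional definitions and notation}

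As in \cite{dSP}, we write $\urk\calS:=\max_{f\in\calS}\rk f$ and $\trk\calS:=\max_{x\in U}\dim\calS x$. The \textbf{quotient} of $\calS$ by a subspace $V_0$ of $V$ is the space $\{\pi\circ f\mid f\in\calS\}$, where $\pi:V\to V/V_0$ is the projection. Over an infinite field, a property holds \textbf{generically} if it holds on a non-empty Zariski open set.

We shall use the following obvious inequality several times. For non-negative integers $t_j$,
\begin{equation}\label{parts}
\max_j t_j\leq\frac{n+1}2\ \text{ and }\ \sum_j t_j\leq n+1\quad\Longrightarrow\quad\sum_j\binom{t_j}2\leq\frac{n^2-1}4.
\end{equation}

\subsection{Structure of the article}

Section \ref{prelim} gathers the preliminaries. In Section \ref{classsection}, we prove Theorem \ref{mainclass} by following the growth of $\calS x_1+\cdots+\calS x_j$ for generic vectors $x_1,\dots,x_j$. We then extend it to spaces with the column property and prove its optimality. Section \ref{ranksection} deals with the maximal rank and is independent of Section \ref{classsection}.

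\section{Preliminary results}\label{prelim}

\subsection{The generic null space}

Let $\mathbf x$ be the vector whose coordinates in some basis of $U$ are independent indeterminates. The kernel $\calN(\mathbf x)$ of $f\mapsto f(\mathbf x)$ on $\calS\otimes\K(\mathbf x)$ is the \textbf{generic null space} of $\calS$. Let $c$ be its dimension. The \textbf{index} of $\calS$ is $\dim\calS-c+1$, and a vector $x\in U$ is \textbf{regular} if $\dim\calN(x)=c$.

The \textbf{core} of $\calS$ is the smallest subspace $\calT$ of $\calS$ such that $\calT\otimes\K(\mathbf x)$ contains $\calN(\mathbf x)$. We call $\calS$ \textbf{tight} if it equals its core. The following facts are immediate.
\begin{itemize}
\item The index and the core are compatible with extensions of $\K$.
\item The core is tight, and every quotient of a tight space is tight.
\item If $\K$ is infinite, the regular vectors form a non-empty open set, on which $x\mapsto\calN(x)$ is a morphism to a Grassmannian. The core is spanned by the spaces $\calN(x)$, for $x$ in any non-empty open subset of that set.
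\end{itemize}

\begin{lemme}\label{tight}
If $\#\K>\trk\calS$, then $\calS$ has index $1+\trk\calS$. A minimal $c$-LLD space $\calS$ with $\#\K\geq\dim\calS-c+1$ is tight, with index $\dim\calS-c+1$.
\end{lemme}

\begin{proof}
The minors of order $1+\trk\calS$ of $f\mapsto f(\mathbf x)$ are forms of degree at most $\#\K$ that vanish on $U$. Hence they are zero, which proves the first claim.

A minimal $c$-LLD space is not $(c+1)$-LLD, or else its hyperplanes would be $c$-LLD. Hence $\trk\calS=\dim\calS-c$. A hyperplane of $\calS$ containing $\calN(x)$ for every regular $x\in U$ would be $c$-LLD. So these null spaces span $\calS$. This remains true over $\overline\K$, and so $\calS$ is tight.
\end{proof}

\subsection{The Flanders lemma}

\begin{lemme}[Flanders \cite{Fl}]\label{flanders}
Assume that $\K$ is infinite. If $x$ is regular and $f\in\calN(x)$, then $\im f\subset\calS x$.
\end{lemme}

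\begin{proof}
Choose $f_1,\dots,f_r\in\calS$ whose values at $x$ form a basis of $\calS x$. If $f(y)\notin\calS x$, then for generic $t$ the vectors $f_i(x+ty)$ and $t^{-1}f(x+ty)=f(y)$ are linearly independent. This contradicts the regularity of $x$.
\end{proof}

\subsection{The tensor product theorem}

The following result is needed only for Theorem \ref{mainrank}(b). It goes back to Faltings and W\"ustholz \cite{FW} and Totaro \cite{To}. For arbitrary separable extensions, see \cite[Chapter I]{DOR} or \cite{Co}.

Let $\L/\K$ be a separable field extension, not necessarily algebraic. Let $E$ be a $\K$-vector space with a finite decreasing filtration $E_\L=F^0\supset F^1\supset\cdots\supset\{0\}$ by $\L$-subspaces. The slope of a non-zero $\K$-subspace $H$ of $E$ is $\sum_{i\geq1}\dim_\L(F^i\cap H_\L)/\dim H$. The theorem states that Harder--Narasimhan filtrations are compatible with tensor products. In particular, the greatest slope of a subspace of $E\otimes E'$ is the sum of the greatest slopes in $E$ and in $E'$. For filtrations with $F^2=\{0\}$, this yields:

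\begin{theo}\label{tensor}
Let $\L/\K$ be separable, let $\mathbf F\subset E_\L$ and $\mathbf F'\subset E'_\L$ be $\L$-subspaces, and let $\mu>0$. Assume that $\mu\dim(\mathbf F\cap H_\L)\leq\dim H$ for every subspace $H$ of $E$, and likewise for $\mathbf F'$ and $E'$. Then every subspace $G$ of $E\otimes E'$ satisfies
$$\mu\dim\bigl(G_\L\cap(\mathbf F\otimes E'_\L+E_\L\otimes\mathbf F')\bigr)\leq2\dim G.$$
\end{theo}

\section{The classification theorem}\label{classsection}

\subsection{The growth lemma}

In this paragraph $\K$ is infinite. Let $m_j$ be the greatest dimension of a sum $\calS x_1+\cdots+\calS x_j$, with $m_0=0$, and set $r_j:=m_j-m_{j-1}$. We call $(r_j)_{j\geq1}$ the \textbf{growth sequence} of $\calS$. If $\calS$ has index $n$, then $r_1=n-1$ and $\sum_j r_j=\dim\calS U$. For generic $(x_1,\dots,x_i)$, the quotient of $\calS$ by $\calS x_1+\cdots+\calS x_i$ has growth sequence $(r_{i+1},r_{i+2},\dots)$.

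The next lemma is a form of Atkinson's argument \cite{At}; compare \cite[Proposition 5.1]{dSP}. The new point will be to apply it at an arbitrary place in the growth sequence.

\begin{lemme}[Growth lemma]\label{growth}
Let $\calS$ be tight and non-zero. Then $r_2<r_1$. If $r_2=r_1-1\geq1$, there is a linear map $p:U\to\calS$ such that $p(\mathbf x)$ spans $\calN(\mathbf x)$.
\end{lemme}

\begin{proof}
Set $c:=\dim\calN(\mathbf x)$. Let $\Omega$ be the set of pairs $(x,y)$ of regular vectors such that $\dim(\calS x+\calS y)=m_2$ and $\calN(x)\neq\calN(y)$. It is open and symmetric. It is non-empty because $\calS$ is tight and non-zero. For $(x,y)\in\Omega$, the space
$$\calM(x,y):=\{f\in\calS: f(y)\in\calS x\}$$
has dimension $\dim\calS-r_2=c+r_1-r_2$. It obviously contains $\calN(y)$ and $\calN(x+y)$, and it contains $\calN(x)$ by Lemma \ref{flanders}. Hence $r_2<r_1$.

Assume that $r_2=r_1-1\geq1$. For all $(x,y)\in\Omega$, we then have
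$$\calM(x,y)=\calN(x)+\calN(y)\neq\calS\quad\text{and}\quad\dim\bigl(\calN(x)\cap\calN(y)\bigr)=c-1.$$
Fix such a pair. For generic $u$, the pairs $(x,u)$ and $(y,u)$ lie in $\Omega$, and $\calN(u)\not\subset\calM(x,y)$ by tightness. The $(c-1)$-dimensional spaces $\calN(u)\cap\calN(x)$ and $\calN(u)\cap\calN(y)$ must then both equal $\calN(u)\cap\calM(x,y)$. So they equal $\calN(x)\cap\calN(y)$. This last space therefore annihilates a generic vector, so it is zero and $c=1$.

Let $p(\mathbf x)$ span $\calN(\mathbf x)$, with coprime homogeneous polynomial coordinates of degree $d$. Tightness gives $d\geq1$. The common zeros of these coordinates have codimension at least $2$. So, for generic $(x,y)$, the coordinates of $p(sx+ty)$ are coprime in $\K[s,t]$.

For such a pair, write a non-zero element of $\calN(x+y)$ as $f+f'$, with $f\in\calN(x)$ and $f'\in\calN(y)$. Then $f(y)+f'(x)=0$, whence $(sf+tf')(sx+ty)=0$ identically. Thus $sf+tf'$ is the product of $p(sx+ty)$ with a non-zero rational function. By coprimality that function is a polynomial, and so $d=1$.
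\end{proof}

Applying the lemma to quotients shows that the growth sequence of a tight space decreases strictly until it reaches $0$. After extending scalars, we recover the bound of Atkinson and Lloyd: over any field, a tight space of index $n$ satisfies
\begin{equation}\label{ALbound}
\dim\calS U\leq\binom n2.
\end{equation}

\subsection{Alternating relations}

Now $\K$ is arbitrary, and $\calS$ is tight, with index $n$ and essential range $V$. Take a basis $(\mathbf f_1,\dots,\mathbf f_c)$ of $\calN(\mathbf x)$ and new indeterminates $z_1,\dots,z_c$. Set
$$\mathbf f:=z_1\mathbf f_1+\cdots+z_c\mathbf f_c\quad\text{and}\quad\L:=\K(\mathbf x,z_1,\dots,z_c).$$
Tightness means that $\lambda\mapsto\lambda(\mathbf f)$ is injective on $\calS^\star$. Through this map and $\ell\mapsto\ell(\mathbf x)$, we regard $\calS^\star$ and $U^\star$ as $\K$-subspaces of $\L$. Let
$$W:=\Ker\bigl(\calS^\star\otimes U^\star\to\L\bigr)$$
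be the kernel of multiplication. It consists of the bilinear forms $w$ on $\calS\times U$ such that $w(\mathbf f,\mathbf x)=0$. Assigning the form $(f,x)\mapsto v(f(x))$ to $v\in V^\star$ embeds $V^\star$ into $W$.

For $g\in\L\smallsetminus\{0\}$, set $L_g:=\{\ell\in U^\star: g\ell\in\calS^\star\}$. The map
$$\ell\wedge\ell'\longmapsto g\ell\otimes\ell'-g\ell'\otimes\ell$$
identifies $\bigwedge^2L_g$ with a subspace $W_g$ of $W$. This subspace depends only on the line $\K g$.

\begin{lemme}\label{rigid}
If $W_g\cap W_{g'}\neq\{0\}$, then $\K g=\K g'$.
\end{lemme}

\begin{proof}
A non-zero form $w$ in the intersection has rank at least $2$, and all the linear forms $w(-,x)$ lie in $gL_g\cap g'L_{g'}$. So there are linear forms with $g\ell_1=g'\ell_1'$ and $g\ell_2=g'\ell_2'$, where $\ell_1$ and $\ell_2$ are linearly independent. Then $\ell_1\ell_2'=\ell_2\ell_1'$. Hence $\ell_1$ divides $\ell_1'$, and $g/g'\in\K$.
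\end{proof}

\begin{prop}\label{key}
Assume that $\dim W>n^2/4$. Then there is an element $g$ such that $b:=\dim L_g$ satisfies
$$\frac{n+1}2<b\leq n\quad\text{and}\quad\dim W-\dim W_g\leq\binom{n-b+1}2.$$
\end{prop}

\begin{proof}
Assume first that $\K$ is infinite. Let $\calS$ act from $U$ to $W^\star$ by $f(x):=[w\mapsto w(f,x)]$. Since $V^\star\subset W$, and by the definition of $W$, this action is faithful and has the same generic null space as before. So we may assume that $V^\star=W$.

For a tuple $\xi=(x_1,\dots,x_j)$, set
$$W(\xi):=\{w\in W: w(-,x_1)=\cdots=w(-,x_j)=0\}.$$
This is the orthogonal of $\calS x_1+\cdots+\calS x_j$. Its dimension is at least $\dim W-m_j$, with equality for generic $\xi$.

\medskip\noindent\textbf{Step 1: The growth sequence drops by $1$ somewhere.}
If each non-zero $r_{j+1}$ were at most $r_j-2$, we would have
$$\dim W\leq(n-1)+(n-3)+\cdots=\lfloor n^2/4\rfloor.$$
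So there is a least $i\geq0$ such that $r_{i+2}=r_{i+1}-1\geq1$. We have $r_j\leq n+1-2j$ for $j\leq i+1$, whence
\begin{equation}\label{early}
m_i\leq i(n-i)\quad\text{and}\quad r_{i+1}\leq n-1-2i.
\end{equation}

\noindent\textbf{Step 2: For generic $\xi\in U^i$, the space $W(\xi)$ lies in some $W_g$.}
For $\xi$ in a non-empty open set $\Omega\subset U^i$, Lemma \ref{growth} applies to the quotient $\calS'$ of $\calS$ by $\calS x_1+\cdots+\calS x_i$. It gives a linear map $p:U\to\calS'$, which is surjective since $\calS'$ is tight. The image of $\mathbf f$ in $\calS'\otimes\L$ is non-zero and annihilates $\mathbf x$, so it equals $g\,p(\mathbf x)$ for some non-zero $g\in\L$. Thus every $\lambda\in(\calS')^\star\subset\calS^\star$ satisfies $\lambda=g\cdot(\lambda\circ p)$ in $\L$.

Any $w\in W(\xi)$ can be seen as a form on $\calS'\times U$, and $(x,y)\mapsto w(p(x),y)$ is alternating. Hence $w(f',y)=\omega(f',p(y))$ for some alternating form $\omega$ on $\calS'$. So $w$ is a sum of terms $\lambda\otimes(\lambda'\circ p)-\lambda'\otimes(\lambda\circ p)$, and these belong to $W_g$.

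\medskip\noindent\textbf{Step 3: The line $\K g$ does not depend on $\xi\in\Omega$.}
Suppose that $\xi,\xi'\in\Omega$ differ in one entry only. Then $W(\xi)\cap W(\xi')$ is defined by $i+1$ vectors, so its dimension is at least $\dim W-m_{i+1}\geq r_{i+2}\geq1$. By Lemma \ref{rigid}, $\xi$ and $\xi'$ give the same line.

Now, given $\xi\in\Omega$ and a generic $\zeta\in U^i$, one passes from $\xi$ to $\zeta$ inside $\Omega$ by changing the entries one at a time. Any two elements of $\Omega$ are linked in this way to a common $\zeta$, which proves the claim.

\medskip\noindent\textbf{Step 4: Counting dimensions.}
Let $j\in\{i,i+1\}$ and let $\xi\in U^j$ be generic. Then $W(\xi)\subset W_g$, so $W(\xi)$ is the exterior square of the space of forms in $L_g$ that vanish on $\xi$. Since $g$ is fixed and $W(\xi)\neq\{0\}$, this space of forms has dimension $b-j\geq2$. Hence
$$\dim W=m_i+\binom{b-i}2\quad\text{and}\quad r_{i+1}=b-i-1.$$
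With $a:=n-b$, the inequalities \eqref{early} give $i\leq a$ and
$$\dim W-\binom b2\leq i(n-i)+\binom{b-i}2-\binom b2=ia-\binom i2\leq\binom{a+1}2.$$
If $b\leq\frac{n+1}2$, then $\binom{b-i}2\leq(\frac n2-i)^2$, and so $\dim W\leq i(n-i)+(\frac n2-i)^2=\frac{n^2}4$. This is excluded, and the case of infinite fields is settled.

\medskip
If $\K$ is finite, apply the above over $\overline\K$. The line $\overline\K g$ is the only one such that $W(\xi)\subset W_g$ for generic $\xi\in U^i$. It is therefore stable under the Galois group acting on $\L\otimes\overline\K$, and so it is spanned by an element of $\L$. For that element, the spaces $L_g$, $W_g$ and $W$ commute with the extension of scalars.
\end{proof}

\subsection{Proof of the classification theorem}

\begin{theo}\label{tightclass}
Let $\calS$ be a tight space with index $n$ and essential range $V$, over any field. Assume that $\dim V>n^2/4$. Then there are an integer $d$ with $\frac{n+1}2<d\leq n$ and a subspace $V_0$ with $\dim V_0\leq\binom{n-d+1}2$ such that the quotient of $\calS$ by $V_0$ is essentially alternating of dimension $d$.
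\end{theo}

\begin{proof}
Take $g$ and $b$ from Proposition \ref{key}. Set $W':=V^\star\cap W_g$, and let $V_0\subset V$ be its orthogonal. Then $\dim V_0\leq\binom{n-b+1}2$.

Let $L$ be the smallest subspace of $L_g$ such that $W'\subset\bigwedge^2L$, and set $d:=\dim L\leq b$. The natural alternating map
$$\varphi:L^\star\times L^\star\longrightarrow(W')^\star=V/V_0$$
has values that span $V/V_0$. By the minimality of $L$, we have $\varphi(e,-)\neq0$ for $e\neq0$. Transposing $\ell\mapsto g\ell$ and $\ell\mapsto\ell$ gives surjections $\alpha:\calS\to L^\star$ and $\beta:U\to L^\star$, and the class of $f(x)$ modulo $V_0$ is $\varphi(\alpha(f),\beta(x))$. So the quotient is essentially alternating of dimension $d$.

Finally, $\dim V\leq\binom d2+\binom{n-b+1}2$ and $n-b+1<\frac{n+1}2$. By \eqref{parts}, we must have $d>\frac{n+1}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainclass}]
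We have $\dim V>\theta_n(h)\geq\lfloor n^2/4\rfloor$. By Lemma \ref{tight}, Theorem \ref{tightclass} applies. With $a:=n-d<\frac{n-1}2$, we get $\theta_n(h)<\dim V\leq\theta_n(a)$, and hence $a<h$.
\end{proof}

\subsection{Spaces with the column property}

The theorems of \cite[Section 5]{dSP} are stated more generally for matrix spaces with the \emph{column property}. For $\widehat\calS$, this property means that every non-zero quotient of $\calS$ is LLD. Our result extends to that setting.

\begin{cor}
Let $\calS\subset\calL(U,V)$ be reduced, and assume that all its non-zero quotients are LLD. Set $n:=1+\trk\calS$, and assume that $\#\K\geq n$ and $\dim V>\lfloor n^2/4\rfloor$. Then there are an integer $a$ with $0\leq a<\frac{n-1}2$, a subspace $\calT$ of $\calS$ and a subspace $V_0$ of $\calT U$ such that:
\begin{itemize}
\item the quotient of $\calT$ by $V_0$ is essentially alternating of dimension $n-a$;
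\item $\dim(\calT U/V_0)\geq\dim V-\binom{a+1}2$.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{tight}, $\calS$ has index $n$ and a non-zero core $\calT_1$. If $n_1$ is the index of $\calT_1$, then $\dim\calS/\calT_1=n-n_1$. The quotient of $\calS$ by $\calT_1U$ has dimension at most $n-n_1$. If it is non-zero, it is LLD, so by Lemma \ref{tight} it has a non-zero core and its index is at most $n-n_1$.

Iterating, we find subspaces $\{0\}=\calT_0\subset\cdots\subset\calT_s=\calS$ such that the quotient of $\calT_j$ by $\calT_{j-1}U$ is tight. The indices $n_j$ of these pieces add up to at most $n$, and the dimensions of their essential ranges add up to $\dim V$.

By \eqref{parts} and \eqref{ALbound}, one piece has index $\nu>\frac{n+1}2$. The others contribute at most $\binom{n-\nu}2$ to $\dim V$. So the essential range of that piece has dimension greater than $\frac{n^2}4-\binom{n-\nu}2\geq\frac{\nu^2}4$. Theorem \ref{tightclass} gives it an essentially alternating quotient of dimension $d>\frac{\nu+1}2$. The essential range of this quotient has dimension at least
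$$\dim V-\binom{\nu-d+1}2-\binom{n-\nu}2\geq\dim V-\binom{n-d+1}2.$$
Applying \eqref{parts} to $d$, $\nu-d+1$ and $n-\nu$ shows that $d>\frac{n+1}2$. We take $a:=n-d$.
\end{proof}

\subsection{Optimality of the thresholds}

\begin{prop}\label{optimal}
Let $1\leq h\leq\frac{n-1}2$ and $\#\K\geq3$. There is a reduced minimal LLD space $\calS\subset\calL(U,V)$ of dimension $n$ with $\dim V=\theta_n(h)$ and $\dim U\leq n-h$. In particular, none of its quotients is essentially alternating of dimension greater than $n-h$.
\end{prop}

\begin{proof}
Set $U:=\K^{n-h}$. Let $P$ be the span of the $n$ monomials
$$x_1x_j\quad(1\leq j\leq n-h)\qquad\text{and}\qquad x_2x_j\quad(2\leq j\leq h+1).$$
Let $W$ be the kernel of the multiplication map on $P\otimes U^\star$. Each cubic monomial in $PU^\star$ can be written uniquely as $(x_ix_j)x_l$ with $x_ix_j$ in the list and $i\leq j\leq l$. (This is the Eliahou--Kervaire decomposition \cite{EK}.) Hence $\dim W$ is the sum of $j-1$ over the list, which is $\theta_n(h)$.

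Let $\calS:=P^\star$ act from $U$ to $V:=W^\star$ in the natural way. The evaluation $p(x)\in P^\star$ annihilates $x$, and $p(\mathbf x)\neq0$, so every $\calN(x)$ is non-zero. The space $W$ contains
$$x_1x_j\otimes x_1-x_1^2\otimes x_j\quad\text{and}\quad x_2x_j\otimes x_1-x_1x_j\otimes x_2$$
for the relevant values of $j$. It follows that $\calN(x)=\K p(x)$ whenever $x_1\neq0$. As $\#\K\geq3$, these lines span $\calS$. So the action is faithful and $\calS$ is a minimal LLD space, with essential range $V$. It remains to pass to the reduced space.
\end{proof}

\section{On the maximal rank in a minimal LLD space}\label{ranksection}

\subsection{A lower bound}

\begin{proof}[Proof of Theorem \ref{mainlower}]
Set $t:=n-\binom{q+1}2$. Let $\calS$ be the $n$-dimensional space of pairs $(G,L)$, where $G=(g_{ij})$ is a symmetric $q\times q$ matrix and $L\in\Mat_{1,t}(\K)$. Let it act on $U:=\K^q\times\Mat_{q,t}(\K)$ by
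$$(G,L):(u,X)\longmapsto\Bigl(GX+uL,\ (g_{li}u_j-g_{lj}u_i)_{l,i,j}\Bigr).$$

Let $u\neq0$. The second component vanishes if and only if every row of $G$ is a multiple of $u^T$. As $G$ is symmetric, this means that $G\in\K uu^T$. Therefore
$$\calN(u,X)=\K\,(uu^T,-u^TX).$$
These lines span $\calS$, and $\calN(0,X)$ is also non-zero. So the action is faithful and $\calS$ is a minimal LLD space. Since $q\geq2$, the operator $(I_q,0)$ is injective. Its rank is $q(t+1)$, as claimed.

For $n\geq6$, set $\sigma:=\sqrt{2n/3}\geq2$ and $q:=\lfloor\sigma\rfloor=\sigma-\eta$. The rank is then
$$\sigma^3-\tfrac32\sigma\eta^2+\tfrac12\eta^3+q-\tfrac12q^2\ \geq\ \sigma^3-\tfrac32\sigma^2=\sigma^3-n.\qedhere$$
\end{proof}

Taking $q=2$ gives the rank $2n-4$, so Theorem \ref{mainrank}(a) is sharp for $n=3,4,5$. For $n=5$ the rank is $6$, whereas $5$ was expected to be the maximum in \cite[Section 6.2]{dSP}. The value $6$ is already reached by the sextonion space of Huang and Landsberg \cite[Main Theorem, case (III)]{HL}, whose dual operator space has a block pattern similar to ours.

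\subsection{The quadratic upper bound}

By Lemma \ref{tight}, it suffices to prove Theorem \ref{mainrank} for non-zero tight spaces of index $n$. Extending scalars does not decrease $\urk\calS$, so from now on $\K$ is algebraically closed. We first reduce to $c=1$ by a Bertini-type argument.

\begin{lemme}
Let $\calS$ be tight and non-zero, with $c=\dim\calN(\mathbf x)\geq2$. Then a generic hyperplane of $\calS$ is tight, with the same index and the same maximal rank.
\end{lemme}

\begin{proof}
The map $x\mapsto\calN(x)$ extends from the regular vectors to a morphism $\calN'$ on an open set $U^\circ$ whose complement has codimension at least $2$. The pairs $(x,\tau)\in U^\circ\times\calS^\star$ such that $\tau$ vanishes on $\calN'(x)$ form a subvariety of codimension $c$. So, for generic $\tau$, the set $Z$ of those $x$ with $\calN'(x)\subset\Ker\tau$ has codimension at least $2$. The hyperplane $\calT:=\Ker\tau$ then has the same index as $\calS$. Being generic, it contains an operator of rank $\urk\calS$.

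Let $\lambda\in\calS^\star$ vanish on $\calN(x)\cap\calT$ for generic $x$. For $x\in U^\circ\smallsetminus Z$, we have $\lambda=\psi(x)\tau$ on $\calN'(x)$, where $\psi$ is a regular function. It extends to a polynomial on $U$, and it is homogeneous of degree $0$, so it is constant. Since $\calS$ is tight, $\lambda=\psi\tau$. Thus $\lambda$ vanishes on $\calT$, and $\calT$ is tight.
\end{proof}

In the rest of the proof, $\calS$ is tight, $c=1$ and $\dim\calS=n$. Let $Y\subset\calS$ be the closure of the union of the lines $\calN(x)$, for $x$ regular. It is an irreducible cone that spans $\calS$. Let $k\geq1$ be the greatest rank of an element of $Y$.

The pairs $(x,f)$ with $x$ regular and $f\in\calN(x)$ form an irreducible variety of dimension $\dim U+1$. Its fibre over a generic $f\in Y$ is a dense open subset of $\Ker f$. Hence
\begin{equation}\label{dimY}
\dim Y=k+1.
\end{equation}

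\begin{proof}[Proof of Theorem \ref{mainrank}(a)]
We use the classical growth of secant varieties. Let $Y_j$ be the closure of the set of sums of $j$ elements of $Y$. The sets $Y_j$ are irreducible and nested. If $Y_{j+1}=Y_j$, then $Y_j+Y\subset Y_j$, and so $Y_j=\calS$. By \eqref{dimY}, it follows that $Y_{n-k}=\calS$. The elements of $Y_j$ have rank at most $jk$, so $\urk\calS\leq k(n-k)\leq\lfloor n^2/4\rfloor$.
\end{proof}

\subsection{Three lemmas on corners}

A \textbf{corner} is a pair $\calB=(U',V')$ of subspaces of $U$ and $V$. Each $f\in\calS$ induces a map $f_\calB:U'\to V/V'$. The \textbf{cost} and the \textbf{rank} of $\calB$ are
$$\gamma(\calB):=\codim U'+\dim V'\quad\text{and}\quad\rho(\calB):=\max_{f\in Y}\rk f_\calB.$$
A subspace $A$ of $\calS$ \textbf{vanishes on} $\calB$ if $f_\calB=0$ for all $f\in A$. If $\rho(\calB)=0$, then $\calS$ vanishes on $\calB$. In that case $\calS$ lies in a compression space, and $\urk\calS\leq\gamma(\calB)$.

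For a subspace $A$ of $\calS$, let $\eps(A)$ be the dimension of the closure of the image of $Y$ in $\calS/A$. We have $\eps(\calS)=0$ and $k+1\leq\dim A+\eps(A)$. For real numbers $\mu,\lambda\geq0$, set
$$\Phi(\mu):=\min_\calB\bigl(\gamma(\calB)+\mu\rho(\calB)\bigr)\quad\text{and}\quad\Psi(\lambda):=\min_A\bigl(\dim A+\lambda\,\eps(A)\bigr).$$
Both functions are concave, non-decreasing and piecewise affine. Moreover, $\Phi(\mu)\leq k\mu$ and $\Psi(\lambda)\leq n$.

\begin{lemme}\label{tangent}
Let $A_0\subset A$ be subspaces of $\calS$, with $A_0$ vanishing on $\calB$. Let $f\in Y$ satisfy $\rk f_\calB=\rho(\calB)$. Then the classes $a\in A/A_0$ such that $a_\calB(\Ker f_\calB)\subset\im f_\calB$ form a space of dimension at least $\eps(A_0)-\eps(A)$.
\end{lemme}

\begin{proof}
Let $Y_0$ be the closure of the image of $Y$ in $\calS/A_0$, and let $\bar f$ be the class of $f$. The fibre $Y_0\cap(\bar f+A/A_0)$ has dimension at least $\eps(A_0)-\eps(A)$ at $\bar f$. So does its Zariski tangent space, which is a subspace of $A/A_0$. The elements of $Y_0$ induce maps $U'\to V/V'$ of rank at most $\rho(\calB)$. The tangent space at $f_\calB$ to the variety of all such maps consists of the maps that send $\Ker f_\calB$ into $\im f_\calB$.
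\end{proof}

\begin{lemme}[Vanishing lemma]\label{vanish}
Let $0<2\lambda<\mu$. If $\calB$ achieves the minimum $\Phi(\mu)$ and $A$ achieves the minimum $\Psi(\lambda)$, then $A$ vanishes on $\calB$.
\end{lemme}

\begin{proof}
Write $\calB=(U',V')$, and set $E:=V/V'$ and $E':=(U')^\star$. The function field $\L$ of $Y$ is separable over $\K$. Let $\mathbf y\in\calS\otimes\L$ be the generic point of $Y$. Let $\mathbf F\subset E_\L$ and $\mathbf F'\subset E'_\L$ be the ranges of $\mathbf y_\calB$ and of its transpose.

Enlarging $V'$ by a subspace $H$ of $E$ raises the cost by $\dim H$ and lowers the rank by $\dim(\mathbf F\cap H_\L)$. By the choice of $\calB$, we get $\mu\dim(\mathbf F\cap H_\L)\leq\dim H$. Replacing $U'$ with the orthogonal of a subspace of $E'$ gives the same inequality for $\mathbf F'$. So Theorem \ref{tensor} applies.

Set $A_0:=\{a\in A:a_\calB=0\}$, and regard $G:=A/A_0$ as a subspace of $E\otimes E'$. The maps that send $\Ker\mathbf y_\calB$ into $\im\mathbf y_\calB$ form the space $\mathbf F\otimes E'_\L+E_\L\otimes\mathbf F'$. Hence Theorem \ref{tensor}, together with Lemma \ref{tangent} for a generic $f\in Y$, gives
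$$\eps(A_0)-\eps(A)\leq\frac2\mu\dim G.$$
On the other hand, the choice of $A$ gives $\dim G\leq\lambda\bigl(\eps(A_0)-\eps(A)\bigr)$. As $2\lambda<\mu$, we conclude that $G=\{0\}$.
\end{proof}

\begin{lemme}[Covering lemma]\label{cover}
Let $A$ vanish on $\calB$, and let $A'$ be any subspace of $\calS$. Then there is a corner with cost at most $\gamma(\calB)+\eps(A)\dim A'$ and rank at most $\eps(A')$.
\end{lemme}

\begin{proof}
If $A=\calS$, the corner $\calB$ qualifies. Assume otherwise, and set $\delta:=\eps(A)\geq1$. Let $\Omega$ be the non-empty open set of regular vectors $x$ such that $\calN(x)$ is spanned by an operator $f_x\notin A$ of rank $k$.

Let $x\in\Omega$. Apply Lemma \ref{tangent} to $\{0\}\subset A'$, the corner $(U,\{0\})$ and $f_x$. By \eqref{dimY}, a subspace of $A'$ of dimension at least $k+1-\eps(A')$ maps $x$ into $\im f_x$. Evaluation at $x$ has a one-dimensional kernel on $\calS$, so $\dim(A'x\cap\im f_x)\geq k-\eps(A')$. In other words,
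\begin{equation}\label{small}
f_x\text{ has rank at most }\eps(A')\text{ modulo }A'x.
\end{equation}

The map $\P(\Omega)\to\P(\calS/A)$ that sends $x$ to the class of $f_x$ has an image of dimension $\delta-1$. Its generic fibre has codimension $\delta-1$ in $\P(U)$. Hence, for some $\delta$-dimensional subspace $U_0$ of $U$, the space $\P(U_0)$ meets one such fibre in a non-empty finite set. The restriction of the map to $\P(U_0\cap\Omega)$ then has an image of dimension $\delta-1$. So the multiples of the operators $f_x$, for $x\in U_0\cap\Omega$, have dense classes in the image of $Y$ in $\calS/A$.

Write $\calB=(U',V')$ and set $\calB':=(U',V'+A'U_0)$. Its cost is at most $\gamma(\calB)+\delta\dim A'$. The map $f_{\calB'}$ depends only on the class of $f$ modulo $A$. By \eqref{small}, it has rank at most $\eps(A')$ when $f=f_x$ with $x\in U_0\cap\Omega$. By density, the same holds for all $f\in Y$.
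\end{proof}

\subsection{The asymptotically optimal upper bound}

\begin{proof}[Proof of Theorem \ref{mainrank}(b)]
For $n<96$, the result follows from (a). Assume that $n\geq96$, and set $\sigma:=\sqrt{2n/3}\geq8$.

\medskip\noindent\textbf{Step 1: Two inequalities between $\Phi$ and $\Psi$.}
Let $\mu>0$ be such that $\Phi$ is affine near $\mu$ and $\Psi$ is affine near $\mu/2$. This excludes finitely many values. A corner that achieves $\Phi(\mu)$ has rank $\Phi'(\mu)$ and cost
$$C(\mu):=\Phi(\mu)-\mu\Phi'(\mu)\geq0.$$
A subspace $A$ that achieves $\Psi(\lambda)$, for $\lambda$ slightly less than $\mu/2$, has $\eps(A)=\Psi'(\mu/2)$. Lemmas \ref{vanish} and \ref{cover} thus give, for every subspace $A'$ of $\calS$ and every $M\geq0$,
\begin{equation}\label{ineq1}
\Phi(M)\leq C(\mu)+\Psi'(\mu/2)\dim A'+M\eps(A').
\end{equation}
For $A'=\calS$, they give a corner of rank $0$, whence
\begin{equation}\label{ineq2}
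\urk\calS\leq\Phi(\mu)+n\,\Psi'(\mu/2).
\end{equation}

\noindent\textbf{Step 2: Averaging.}
Choose $A'$ achieving $\Psi(12)$, and set
$$\alpha:=\dim A',\quad e:=\eps(A'),\quad\tau:=\sigma+12,\quad\beta:=n-\Psi(\tau),\quad z:=\beta+12e.$$
Then $k\leq\alpha+e$ and $\Psi(\tau)-\Psi(12)=n-\alpha-z$. In particular, $0\leq z\leq n$.

With $P:=\Phi(2\tau)$, we have $\Phi(\mu)\leq\min(k\mu,P)$ on $[0,2\tau]$. Integrating by parts, we find
$$\int_0^{2\tau}C(\mu)\,d\mu=2\int_0^{2\tau}\Phi(\mu)\,d\mu-2\tau P\leq2\tau P-\frac{P^2}k\leq\tau^2k.$$
Averaging \eqref{ineq1} over the interval $[24,2\tau]$, which has length $2\sigma$, therefore gives
$$\Phi(M)\leq\frac{\tau^2k}{2\sigma}+\frac\alpha\sigma(n-\alpha-z)+Me.$$
Now,
$$\frac{\tau^2k}{2\sigma}=\frac{\sigma k}2+12k+\frac{72k}\sigma\leq\frac{\sigma(\alpha+e)}2+21n.$$
Moreover, since $z\leq n=\frac32\sigma^2$,
$$\frac{\sigma\alpha}2+\frac\alpha\sigma(n-\alpha-z)=\frac\alpha\sigma(2\sigma^2-z-\alpha)\leq\frac{(2\sigma^2-z)^2}{4\sigma}\leq\sigma^3-\frac58\sigma z.$$
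Take $M:=2\tau+\frac{24}5\sigma=\frac{34}5\sigma+24$. As $12e\leq n$, we have $(M+\frac\sigma2)e\leq\frac58\sigma\cdot12e+2n$. Altogether,
\begin{equation}\label{ineq3}
\Phi(M)\leq\sigma^3-\frac58\sigma\beta+23n.
\end{equation}

\noindent\textbf{Step 3: Conclusion.}
For $\mu>2\tau$, concavity and $\Psi\leq n$ give $\Psi'(\mu/2)\leq\beta/(\mu/2-\tau)$. Letting $\mu$ tend to $M$ in \eqref{ineq2}, we obtain
$$\urk\calS\leq\Phi(M)+\frac{5n\beta}{12\sigma}=\Phi(M)+\frac58\sigma\beta.$$
By \eqref{ineq3}, $\urk\calS\leq\sigma^3+23n$.
\end{proof}

We have made no attempt to optimize the constant $24$. We expect the examples of Theorem \ref{mainlower} to be extremal, but our results prove this only for $3\leq n\leq5$ and, in general, up to an error $O(n)$.

\begin{conj}\label{exact}
Let $\#\K\geq n\geq3$. The greatest rank of an operator in an $n$-dimensional minimal LLD space over $\K$ is
$$\max_{q\geq2}\ q\Bigl(n+1-\binom{q+1}2\Bigr).$$
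\end{conj}

\end{document}
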